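\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\VR}{\ensuremath{\mathrm{V}(\Phi)}}
\newcommand{\UHK}{\ensuremath{\mathrm{UHK}(\Psi)}}
\newcommand{\NLE}{\ensuremath{\mathrm{NLE}}}
\newcommand{\HR}{\ensuremath{\mathrm{HR}}}
\newcommand{\wBE}{\ensuremath{\mathrm{wBE}}}
\newcommand{\HHK}{\ensuremath{\mathrm{HHK}}}
\newcommand{\HHKe}{\ensuremath{\mathrm{HHK}_{\exp}}}
\newcommand{\MS}{\ensuremath{\mathrm{MS}}}

\begin{document}

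\title{A short proof of the Gao--Yang theorem on H\"older regularity of harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Gao and Yang proved that, on a strongly recurrent metric measure Dirichlet space with an upper heat kernel estimate, five conditions are equivalent: H\"older regularity of harmonic functions with an explicit exponent, a weak Bakry-\'Emery condition, two H\"older estimates for the heat kernel, and the near-diagonal lower bound. We give a short proof of the full theorem from the spectral theorem and textbook properties of Dirichlet forms. The main step is a Caccioppoli argument with two test functions, which doubles the exponent of the Morrey-Sobolev inequality for solutions of the Poisson equation. The proof needs no resistance forms, Green functions, cutoff Sobolev inequalities, or De Giorgi-Moser iteration.
\end{abstract}

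\section{Introduction}

We begin with two classical facts about functions of one real variable. A function of finite energy is H\"older continuous with exponent $\frac12$, since
\begin{equation}\label{eq_line1}
|u(x)-u(y)|^2\le|x-y|\int|u'|^2.
\end{equation}
If moreover $-u''=f$ in an interval $B$ of radius $r$, then the exponent doubles:
\begin{equation}\label{eq_line2}
|u(x)-u(y)|\le|x-y|\left(\frac1r\sup_B|u|+\int_B|f|\right)\quad\text{for }x,y\in B.
\end{equation}

Many fractals behave in the same way. On the Sierpi\'nski gasket and the Sierpi\'nski carpet, the Hausdorff dimension $\alpha$ is smaller than the walk dimension $\beta$, and $d(x,y)^{\beta-\alpha}$ takes over the role of $|x-y|$; see \cite{BP88,BB92,Bar98}. Gao and Yang \cite[Theorem 2.1]{GY} turned this into a characterization. Under volume regularity, strong recurrence and an upper heat kernel estimate, they showed that four H\"older-type conditions with this explicit exponent are each equivalent to the near-diagonal lower bound for the heat kernel. In particular, they settled a question of Devyver, Russ and Yang \cite{DRY23} about the Sierpi\'nski carpet cable system.

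The proof in \cite{GY} draws on several substantial theories. It uses the characterizations of heat kernel bounds by Faber-Krahn, Poincar\'e and cutoff Sobolev inequalities \cite{AB15,GHL15}, the mean value inequality of \cite{GHL15}, the estimates for the Poisson equation in \cite{DRY23}, Davies' theorem on time derivatives \cite{Dav97}, and Kigami's theory of resistance forms \cite{Kig12}.

The purpose of this paper is to prove the same theorem without any of these results. We show that each of the five conditions is equivalent to the Morrey-Sobolev inequality, which is the analogue of (\ref{eq_line1}). The proof rests on two observations.
\begin{itemize}
\item The analogue of (\ref{eq_line2}) follows directly from the analogue of (\ref{eq_line1}). Let $\delta=|u(x)-u(y)|$, and truncate $u$ to a range of size about $\delta$. By the equation, the local energy of the truncation is $O(\delta)$. The Morrey-Sobolev inequality has $\delta^2$ on its left side, so one factor $\delta$ cancels and the exponent doubles.
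\item To prove the Morrey-Sobolev inequality at two given points, one may assume, again by truncation, that the function attains its maximum and minimum there. The inequality then follows in a few lines, either from the near-diagonal lower bound or from the regularity of harmonic functions.
\end{itemize}

We write $A\lesssim B$, or $B\gtrsim A$, if $A\le CB$ for a positive constant $C$ that depends only on the constants in the hypotheses. We write $A\asymp B$ if $A\lesssim B\lesssim A$. The value of $C$ may vary from line to line.

\section{Statement of the main result}\label{sec_state}

Our setting is that of \cite{GY}. Let $(X,d)$ be an unbounded, locally compact, separable metric space whose balls are relatively compact. Let $m$ be a Radon measure with full support, and let $(\E,\F)$ be a conservative, strongly local, regular Dirichlet form on $L^2(X;m)$. We call $(X,d,m,\E,\F)$ an unbounded metric measure Dirichlet (MMD) space. For an open ball $B=B(x,r)$, put $\lambda B=B(x,\lambda r)$, $V(x,r)=m(B)$ and $\fint_B=\frac1{m(B)}\int_B$.

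Let $\Delta\ge0$ be the generator, $P_t=e^{-t\Delta}$ the heat semi-group, and $\Gamma$ the energy measure, normalized by $\Gamma(u,v)(X)=\E(u,v)$. We abbreviate $\E(u)=\E(u,u)$, $\Gamma(u)=\Gamma(u,u)$ and $\E_1(u)=\E(u)+\|u\|_2^2$. Given an open set $D$ and $f\in L^1_{\mathrm{loc}}(D)$, a function $u\in\F$ solves $\Delta u=f$ in $D$ if
$$\E(u,\psi)=\int_Df\psi\dd m\quad\text{for all }\psi\in\F\cap C_c(D).$$
When $f=0$, we call $u$ harmonic in $D$.

Fix exponents satisfying the strongly recurrent condition
\begin{equation}\label{eq_rec}
0<\alpha_i<\beta_i\quad\text{for }i=1,2,
\end{equation}
and define
$$\Phi(r)=\begin{cases}r^{\alpha_1},&0\le r<1,\\ r^{\alpha_2},&r\ge1,\end{cases}\qquad
\Psi(r)=\begin{cases}r^{\beta_1},&0\le r<1,\\ r^{\beta_2},&r\ge1.\end{cases}$$
We also put
$$\omega(r)=\frac{\Psi(r)}{\Phi(r)},\quad\omega(0)=0,\qquad\rho_t=\Psi^{-1}(t),\qquad\Upsilon(R,t)=\sup_{s>0}\left(\frac Rs-\frac t{\Psi(s)}\right),$$
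and denote the sub-Gaussian factor by
$$G^c_t(x,y)=\exp\bigl(-\Upsilon(c\,d(x,y),t)\bigr).$$
As in \cite{GY}, where the exponents $\beta_i/(\beta_i-1)$ appear, it is understood that $\beta_i>1$. Remark \ref{rmk_beta} shows that this convention loses nothing.

A heat kernel is a symmetric transition density $p_t(x,y)$ of the associated Hunt process which is defined, and satisfies the semi-group identity, for all $x,y$ outside a properly exceptional set. The two standing assumptions are the volume regular condition
\begin{equation*}\tag*{\VR}
V(x,r)\asymp\Phi(r)\quad\text{for all }x\in X,\ r>0,
\end{equation*}
and the upper heat kernel estimate: for some $c>0$, all $t>0$ and all $x,y$ outside a properly exceptional set,
\begin{equation*}\tag*{\UHK}
p_t(x,y)\lesssim\frac{G^c_t(x,y)}{V(x,\rho_t)}.
\end{equation*}
Lemma \ref{lem_cont} will show that, under these assumptions alone, exceptional sets are empty and the functions appearing below are continuous in each space variable. It therefore makes no difference whether the following conditions are required almost everywhere or everywhere, and we state them everywhere.

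The H\"older regularity condition requires that, whenever $B$ is a ball of radius $r$, $u\in\F$ is harmonic in $2B$, and $x,y\in B$,
\begin{equation*}\tag*{\HR}
|u(x)-u(y)|\le C_H\frac{\omega(d(x,y))}{\omega(r)}\fint_{2B}|u|\dd m.
\end{equation*}

The weak Bakry-\'Emery non-negative curvature condition requires that, for all $t>0$, $f\in L^\infty(X;m)$ and $x,y\in X$,
\begin{equation*}\tag*{\wBE}
|P_tf(x)-P_tf(y)|\lesssim\frac{\omega(d(x,y))}{\omega(\rho_t)}\|f\|_\infty.
\end{equation*}

The H\"older estimate for the heat kernel requires that, for all $t>0$ and $x_1,x_2,y_1,y_2\in X$,
\begin{equation*}\tag*{\HHK}
|p_t(x_1,y_1)-p_t(x_2,y_2)|\lesssim\frac{\omega(d(x_1,x_2))+\omega(d(y_1,y_2))}{t}.
\end{equation*}
Its version with exponential terms requires that, for some $c>0$, all $t>0$ and all $x,y_1,y_2\in X$,
\begin{equation*}\tag*{\HHKe}
|p_t(x,y_1)-p_t(x,y_2)|\lesssim\frac{\omega(d(y_1,y_2))}{t}\bigl(G^c_t(x,y_1)+G^c_t(x,y_2)\bigr).
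\end{equation*}

The near-diagonal lower bound requires that, for some $\varepsilon>0$ and all $t>0$,
\begin{equation*}\tag*{\NLE}
p_t(x,y)\gtrsim\frac1{V(x,\rho_t)}\quad\text{whenever }d(x,y)<\varepsilon\rho_t.
\end{equation*}

Finally, the Morrey-Sobolev inequality requires that, for all $u\in\F$ and $x,y\in X$,
\begin{equation*}\tag*{\MS}
|u(x)-u(y)|^2\lesssim\omega(d(x,y))\,\E(u).
\end{equation*}

We prove the following result. The equivalence of the first five conditions is \cite[Theorem 2.1]{GY}.

\begin{theorem}\label{thm_main}
On an unbounded MMD space satisfying \VR, \UHK\ and (\ref{eq_rec}), the conditions
$$\HR,\qquad\wBE,\qquad\HHK,\qquad\HHKe,\qquad\NLE,\qquad\MS$$
are equivalent.
\end{theorem}

The proof consists of the two cycles
$$\MS\Rightarrow\HR\Rightarrow\MS$$
and
$$\MS\Rightarrow\HHKe\Rightarrow\wBE\Rightarrow\HHK\Rightarrow\NLE\Rightarrow\MS.$$
Both implications that start from \MS\ come from one estimate, Proposition \ref{prop_Poi}. Besides the spectral theorem, we use only the following general facts from \cite{FOT11}.
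\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $u\in\F$ and $T:\mathbb{R}\to\mathbb{R}$ is $1$-Lipschitz with $T(0)=0$, then $T(u)\in\F$ and $\E(T(u))\le\E(u)$. See \cite[Theorem 1.4.1]{FOT11}.
\item\label{F2} If $u_1,u_2,v\in\F$ are bounded and continuous, and $H\in C^1(\mathbb{R}^2)$ vanishes at the origin, then $H(u_1,u_2)\in\F$ and
$$\mathrm{d}\Gamma(H(u_1,u_2),v)=\sum_{i=1}^2\partial_iH(u_1,u_2)\dd\Gamma(u_i,v).$$
Moreover, $\Gamma$ satisfies the Cauchy-Schwarz inequality. See \cite[Section 3.2]{FOT11}, in particular Theorem 3.2.2.
\item\label{F3} Properly exceptional sets have capacity zero. The transition function of the Hunt process maps bounded Borel functions in $L^2(X;m)$ to quasi-continuous functions. See \cite[Theorems 4.2.1 and 4.2.3]{FOT11}.
\end{enumerate}

\begin{remark}
The exponent $\beta-\alpha$ has been reached in several other ways. In \cite[Theorem 3.7]{ABCRST3}, it comes from Barlow's probabilistic resolvent estimate \cite[Theorem 3.40]{Bar98}. In \cite[Proposition 8.12]{GY}, it comes from Lipschitz continuity in the resistance metric. Two proofs are given there: one follows Kajino and Shimizu \cite[Section 6.4]{KS24}, and the other, suggested by them, uses Kigami's estimate for Green functions \cite[Theorem 4.1]{Kig12}. Proposition \ref{prop_Poi} is a local counterpart of these Lipschitz estimates.

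More recently, Gao and Song \cite{GS26} proved \HR\ on p.c.f.\ self-similar sets. Following Teplyaev, they use the fact that the same current crosses every level of a harmonic function. Our truncation can be viewed as a weak form of this principle. On strongly recurrent graphs with two-sided heat kernel estimates, Alonso Ruiz, Baudoin and Chen \cite{ABC26} obtain \wBE\ by combining a local Poisson estimate, derived from resistance bounds, with a bound on the time derivative. Our proof of ``$\MS\Rightarrow\HHKe$'' has the same outline, which is also that of \cite{CJKS20,DRY23,GY}.
\end{remark}

\begin{remark}
The connection between lower heat kernel bounds and Morrey-type inequalities is known; see Coulhon \cite{Cou03}, as well as \cite{GHL03,BCK05}. In \cite[Lemma 8.4]{GY}, \MS\ is deduced from the Poincar\'e inequality on the way to resistance estimates. The implications ``$\wBE\Rightarrow\HHK\Rightarrow\NLE$'' and the on-diagonal lower bound are standard, and we argue for them as in \cite[Section 7]{GY}. Our contribution is the direct proof of Proposition \ref{prop_Poi}, together with the short routes from and to \MS.
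\end{remark}

The rest of the paper is arranged as follows. Section \ref{sec_hk} collects consequences of the upper heat kernel estimate. Section \ref{sec_Poi} contains the estimate for the Poisson equation. We prove ``$\MS\Rightarrow\HR$'' in Section \ref{sec_HR}, the chain from \MS\ to \NLE\ in Section \ref{sec_chain}, and the two implications back to \MS\ in Section \ref{sec_MS}. From now on, \VR, \UHK\ and (\ref{eq_rec}) are always in force.

\section{Heat kernel estimates}\label{sec_hk}

In this section, none of the six conditions is assumed. We first record some elementary properties of the scaling functions. The functions $\Phi$, $\omega$ and $t\mapsto\rho_t$ are increasing and doubling, and
$$t=\Phi(\rho_t)\,\omega(\rho_t).$$
By (\ref{eq_rec}), there is $\kappa>0$ such that for all $\lambda\in(0,1]$,
\begin{equation}\label{eq_scale}
\Phi(\lambda r)\le\lambda^\kappa\Phi(r),\qquad\omega(\lambda r)\le\lambda^\kappa\omega(r),\qquad\omega(\rho_{\lambda t})\le\lambda^\kappa\omega(\rho_t).
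\end{equation}

The factor $G^c_t$ is at most $1$, decreases in $c$ and increases in $t$. Hence we may fix $a\in(0,1]$ such that
\begin{equation}\label{eq_up}
p_t(x,y)\lesssim\frac{G^a_t(x,y)}{\Phi(\rho_t)}\le\frac1{\Phi(\rho_t)}.
\end{equation}
For $c\in(0,1]$, we have
\begin{align}
G^c_t(x,y)&\le\exp\bigl(1-c\,d(x,y)/\rho_t\bigr),\label{eq_G1}\\
G^c_{2t}(x,y)&=G^{c/2}_t(x,y)^2,\label{eq_G2}\\
G^c_t(x,z)&\le e\,G^{c/2}_t(x,y)\quad\text{if }d(y,z)<\rho_t.\label{eq_G3}
\end{align}
Indeed, (\ref{eq_G1}) follows by taking $s=\rho_t$ in the definition of $\Upsilon$, and (\ref{eq_G2}) is the identity $\Upsilon(R,2t)=2\Upsilon(R/2,t)$. For (\ref{eq_G3}), note that $\frac c2d(x,y)\le\max\{c\,d(x,z),\rho_t\}$, and that $\Upsilon(\rho_t,t)\le1$ because $t/\Psi(s)\ge\rho_t/s$ for $s\le\rho_t$. Summing (\ref{eq_G1}) over annuli gives, for fixed $c$ and all $A\ge0$,
\begin{equation}\label{eq_tail}
\int_{\{d(x,\cdot)\ge A\rho_t\}}G^c_t(x,\cdot)\dd m\le e^{1-cA/2}\sum_{k\ge0}e^{-ck/2}V(x,(k+1)\rho_t)\lesssim e^{-cA/2}\Phi(\rho_t).
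\end{equation}

First, we show that $P_tu$ approximates $u\in\F$ uniformly. The argument combines a pseudo-Poincar\'e inequality with ultracontractivity, in the spirit of \cite{BCLS95}.

\begin{lemma}\label{lem_approx}
For all $u\in\F$ and $t>0$,
\begin{equation}\label{eq_approx}
\|u-P_tu\|_\infty^2\lesssim\omega(\rho_t)\E(u),\qquad\|u\|_\infty^2\lesssim\E_1(u).
\end{equation}
If $u$ vanishes $m$-a.e.\ outside a ball of radius $r$, then
\begin{equation}\label{eq_Sob}
\|u\|_\infty^2\lesssim\omega(r)\E(u).
\end{equation}
\end{lemma}

\begin{proof}
Since $(P_sf)^2\le P_s(f^2)$, the bound (\ref{eq_up}) gives
\begin{equation}\label{eq_ultra}
\|P_sf\|_\infty^2\lesssim\frac{\|f\|_2^2}{\Phi(\rho_s)}\quad\text{for }f\in L^2(X;m).
\end{equation}
By the spectral theorem, $\|u-P_su\|_2^2\le s\E(u)$. Hence $\|P_su-P_{2s}u\|_\infty\lesssim(\omega(\rho_s)\E(u))^{1/2}$. Summing over $s=2^{-k}t$, $k\ge1$, and using (\ref{eq_scale}), we obtain the first inequality in (\ref{eq_approx}). The second follows from the first and (\ref{eq_ultra}), with $t=s=1$.

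If $u$ vanishes outside a ball of radius $r$, then $\|P_tu\|_\infty\le C\frac{\Phi(r)}{\Phi(\rho_t)}\|u\|_\infty$. This is at most $\frac12\|u\|_\infty$ when $\rho_t$ is a large fixed multiple of $r$. Thus $\|u\|_\infty\le2\|u-P_tu\|_\infty$, and (\ref{eq_Sob}) follows.
\end{proof}

Second, we dispose of exceptional sets. Write $p^x_t=p_t(x,\cdot)$.

\begin{lemma}\label{lem_cont}
Every $u\in\F$ has a bounded continuous version, and every properly exceptional set is empty. For bounded Borel $f$, the function $P_tf(x)=\int p^x_tf\dd m$ is continuous. In particular, $P_t1=1$ everywhere, and $p^x_t$ is a continuous function in the domain of $\Delta$.
\end{lemma}

\begin{proof}
The inequality $\|u\|_\infty^2\le C\E_1(u)$ and the density of $\F\cap C_c(X)$ in $\F$ give the first claim. Since $m$ has full support, the same inequality shows that every non-empty open set, and hence every non-empty set, has capacity at least $1/C$. By \ref{F3}, properly exceptional sets are empty, and $P_tf$ is continuous for bounded Borel $f\in L^2(X;m)$. For general bounded Borel $f$, the functions $P_t(f1_{B(x_0,n)})$ converge to $P_tf$ locally uniformly by (\ref{eq_tail}). The last claims follow from conservativeness and from $p^x_t=P_{t/2}p^x_{t/2}$, where $p^x_{t/2}$ is bounded and integrable.
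\end{proof}

We always take the continuous version of a function in $\F$. This applies in particular to $\Delta p^x_t=P_{t/2}\Delta p^x_{t/2}$.

Third, we estimate $p_t(x,x)$ and $\Delta p^x_t$, and construct a cutoff function. An estimate such as (\ref{eq_dt}) is usually quoted from \cite{Dav97}. Here Taylor's formula is enough, used as in Landau's inequality between derivatives.

\begin{lemma}\label{lem_kernel}
For all $t>0$ and $x,y\in X$,
\begin{align}
p_t(x,x)&\gtrsim\frac1{\Phi(\rho_t)},\label{eq_diag}\\
|\Delta p^x_t(y)|&\lesssim\frac{G^{a/2}_t(x,y)}{t\,\Phi(\rho_t)}.\label{eq_dt}
\end{align}
Moreover, for every ball $B=B(x,r)$ there is $\varphi\in\F\cap C_c(B)$ with
\begin{equation}\label{eq_cut}
0\le\varphi\le1,\qquad\varphi(x)=1,\qquad\E(\varphi)\lesssim\frac1{\omega(r)}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq_tail}) and $P_t1=1$, there is a constant $A$ such that $\int_{B(x,A\rho_t)}p^x_t\dd m\ge\frac12$. The Cauchy-Schwarz inequality gives $p_{2t}(x,x)=\|p^x_t\|_2^2\ge1/(4V(x,A\rho_t))$, which proves (\ref{eq_diag}).

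For $\theta\in(0,1]$, let $g(\lambda)=(e^{-\theta\lambda}-1+\theta\lambda)e^{-\lambda/3}$. Then $|g(\lambda)|\le\frac12\theta^2\lambda^2e^{-\lambda/3}\lesssim\theta^2$ for $\lambda\ge0$. By (\ref{eq_ultra}), the spectral theorem, and $\|p^x_{t/3}\|_2^2\lesssim1/\Phi(\rho_t)$,
$$\bigl\|p^x_{(1+\theta)t}-p^x_t+\theta t\Delta p^x_t\bigr\|_\infty=\bigl\|P_{t/3}\,g(t\Delta)\,p^x_{t/3}\bigr\|_\infty\lesssim\frac{\theta^2}{\Phi(\rho_t)}.$$
Bounding $p_{(1+\theta)t}(x,y)$ and $p_t(x,y)$ by (\ref{eq_up}), we get
$$t\,|\Delta p^x_t(y)|\lesssim\frac1{\Phi(\rho_t)}\left(\theta+\frac{G^a_{2t}(x,y)}{\theta}\right).$$
By (\ref{eq_G2}), the choice $\theta=G^{a/2}_t(x,y)$ yields (\ref{eq_dt}).

Finally, choose $t$ so that $\rho_t=\eta r$. By (\ref{eq_up}), (\ref{eq_G1}) and (\ref{eq_diag}), if the constant $\eta>0$ is small enough, then $p^x_t\le\frac12p_t(x,x)$ outside $\frac12B$. Hence
$$\varphi=\left(\frac{2p^x_t}{p_t(x,x)}-1\right)_+\wedge1$$
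lies in $\F\cap C_c(B)$, and $\varphi(x)=1$. By \ref{F1}, (\ref{eq_diag}) and (\ref{eq_dt}),
\[\E(\varphi)\lesssim\Phi(\rho_t)^2\int p^x_t\,\Delta p^x_t\dd m\lesssim\frac{\Phi(\rho_t)}t=\frac1{\omega(\eta r)}\lesssim\frac1{\omega(r)}.\qedhere\]
\end{proof}

\begin{remark}\label{rmk_beta}
All our arguments work for $\beta_i\ge1$; if $G^{a/2}_t(x,y)=0$ in the preceding proof, let $\theta\downarrow0$. The case $\beta_i<1$ cannot occur. Indeed, for $\eta\in(0,1)$, splitting $\int p^x_t\dd m=1$ at distance $\eta\rho_t$ and using (\ref{eq_up}) and (\ref{eq_G1}) gives $1\lesssim\eta^\kappa+\exp(-\frac12\Upsilon(a\eta\rho_t,t))$. If $\beta_1<1$, the last term vanishes, and if $\beta_2<1$, it tends to $0$ as $t\to\infty$. For small $\eta$, this is a contradiction.
\end{remark}

\section{The Poisson equation}\label{sec_Poi}

In this section, we prove the analogue of (\ref{eq_line2}), which is the main step of the paper.

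\begin{proposition}\label{prop_Poi}
Assume \MS. Let $B=B(x,r)$, let $f\in L^1(B)$, and let $u\in\F$ solve $\Delta u=f$ in $B$. Then for all $y\in B$,
$$|u(x)-u(y)|\lesssim\omega(d(x,y))\left(\frac1{\omega(r)}\sup_B|u|+\int_B|f|\dd m\right).$$
\end{proposition}

\begin{proof}
Take $\varphi$ as in (\ref{eq_cut}), and set
$$M=\sup_B|u|,\qquad F=\int_B|f|\dd m,\qquad K=F+2\left(\E(\varphi)\int\varphi^2\dd\Gamma(u)\right)^{1/2}.$$
All three numbers are finite. For $T\in C^1(\mathbb{R})$, we test the equation with $\varphi^2T(u)\in\F\cap C_c(B)$. By \ref{F2},
\begin{equation}\label{eq_test}
\int\varphi^2T'(u)\dd\Gamma(u)=\int_Bf\varphi^2T(u)\dd m-2\int\varphi\,T(u)\dd\Gamma(u,\varphi)\le K\sup_B|T(u)|.
\end{equation}
We use this inequality twice.

First, take $T(s)=s$. Then $\int\varphi^2\dd\Gamma(u)\le KM$, so that
$$K\le F+2\sqrt{KM\E(\varphi)}\le F+\tfrac12K+2M\E(\varphi).$$
Hence $K\le2F+4M\E(\varphi)$.

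Second, let $\delta=|u(x)-u(y)|\le2M$. We may assume $\delta>0$. Take
$$T(s)=\delta\tanh\frac{s-u(y)}\delta,\qquad w=\varphi\,T(u)\in\F.$$
Since $|T|\le\delta$ and $(T')^2\le T'$, it follows from \ref{F2} and (\ref{eq_test}) that
\begin{align*}
\E(w)&\le2\int\varphi^2T'(u)^2\dd\Gamma(u)+2\int T(u)^2\dd\Gamma(\varphi)\\
&\le2\delta K+2\delta^2\E(\varphi)\le\delta\bigl(4F+12M\E(\varphi)\bigr).
\end{align*}
On the other hand, $w(y)=0$ and $|w(x)|=\delta\tanh1$. Applying \MS\ to $w$ and using (\ref{eq_cut}), we obtain
$$\delta^2\lesssim\omega(d(x,y))\,\delta\left(F+\frac M{\omega(r)}\right).$$
Dividing by $\delta$ completes the proof.
\end{proof}

\section{Proof of \texorpdfstring{``$\MS\Rightarrow\HR$''}{"MS implies HR"}}\label{sec_HR}

In view of Proposition \ref{prop_Poi}, it remains to replace the supremum of $|u|$ by its mean. For this we use the classical device of maximizing $|u|$ against a weight that vanishes at the boundary.

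\begin{proof}[Proof of ``$\MS\Rightarrow\HR$'']
Let $B=B(x_0,r)$, and let $u\in\F$ be harmonic in $2B$. We claim that
\begin{equation}\label{eq_MV}
\sup_{\frac32B}|u|\lesssim\fint_{2B}|u|\dd m.
\end{equation}
Put $\sigma=\frac12(2r-d(x_0,\cdot))_+$. The function $\Phi(\sigma)|u|$ is continuous with compact support, so it attains its maximum $N$ at some point $z$. We may assume $N>0$, so that $s=\sigma(z)>0$.

On $B(z,s)$ we have $\sigma\ge s/2$. Hence $B(z,s)\subseteq2B$, and $|u|\le N/\Phi(s/2)\lesssim|u(z)|$ on this ball. By Proposition \ref{prop_Poi} with $f=0$ and (\ref{eq_scale}),
$$|u(z)-u(y)|\le C\eta^\kappa|u(z)|\le\tfrac12|u(z)|\quad\text{for }y\in B(z,\eta s),$$
where $\eta\in(0,1)$ is a small constant. Since $\sigma\ge r/4$ on $\frac32B$, it follows that
$$\int_{2B}|u|\dd m\ge\tfrac12|u(z)|\,V(z,\eta s)\gtrsim N\ge\Phi(r/4)\sup_{\frac32B}|u|.$$
This proves (\ref{eq_MV}).

Now let $x,y\in B$. If $d(x,y)<r/2$, apply Proposition \ref{prop_Poi} in $B(x,r/2)\subseteq\frac32B$, and then (\ref{eq_MV}). If $d(x,y)\ge r/2$, then $\omega(d(x,y))\gtrsim\omega(r)$, and (\ref{eq_MV}) alone gives the required bound.
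\end{proof}

\section{Proof of \texorpdfstring{``$\MS\Rightarrow\HHKe\Rightarrow\wBE\Rightarrow\HHK\Rightarrow\NLE$''}{"MS implies HHKexp implies wBE implies HHK implies NLE"}}\label{sec_chain}

The first implication is Proposition \ref{prop_Poi} applied to $u=p^x_t$. The other three are routine.

\begin{proof}[Proof of ``$\MS\Rightarrow\HHKe$'']
If $d(y_1,y_2)\ge\rho_t$, then $1/\Phi(\rho_t)=\omega(\rho_t)/t\le\omega(d(y_1,y_2))/t$, and the estimate follows from (\ref{eq_up}). Otherwise $y_2\in B=B(y_1,\rho_t)$. By (\ref{eq_up}), (\ref{eq_dt}) and (\ref{eq_G3}),
$$p^x_t+t\,|\Delta p^x_t|\lesssim\frac{G^{a/4}_t(x,y_1)}{\Phi(\rho_t)}\quad\text{on }B.$$
Therefore Proposition \ref{prop_Poi} gives
\begin{align*}
|p_t(x,y_1)-p_t(x,y_2)|&\lesssim\omega(d(y_1,y_2))\left(\frac1{\omega(\rho_t)}+\frac{m(B)}t\right)\frac{G^{a/4}_t(x,y_1)}{\Phi(\rho_t)}\\
&\lesssim\frac{\omega(d(y_1,y_2))}t\,G^{a/4}_t(x,y_1).
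\end{align*}
Thus \HHKe\ holds with $c=a/4$.
\end{proof}

\begin{proof}[Proof of ``$\HHKe\Rightarrow\wBE$'']
We may assume $c\le1$. By symmetry of the heat kernel and (\ref{eq_tail}) with $A=0$,
\begin{align*}
|P_tf(x)-P_tf(y)|&\le\|f\|_\infty\int|p_t(z,x)-p_t(z,y)|\,m(\mathrm{d}z)\\
&\lesssim\|f\|_\infty\frac{\omega(d(x,y))}t\Phi(\rho_t)=\frac{\omega(d(x,y))}{\omega(\rho_t)}\|f\|_\infty.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of ``$\wBE\Rightarrow\HHK$'']
Since $p^x_{2t}=P_tp^x_t$, it follows from \wBE\ and (\ref{eq_up}) that
$$|p_{2t}(x,y_1)-p_{2t}(x,y_2)|\lesssim\frac{\omega(d(y_1,y_2))}{\omega(\rho_t)\Phi(\rho_t)}=\frac{\omega(d(y_1,y_2))}t.$$
Symmetry and the triangle inequality now give \HHK.
\end{proof}

\begin{proof}[Proof of ``$\HHK\Rightarrow\NLE$'']
Let $\varepsilon\in(0,1)$ and $d(x,y)<\varepsilon\rho_t$. By \HHK, (\ref{eq_scale}) and (\ref{eq_diag}),
$$|p_t(x,x)-p_t(x,y)|\lesssim\frac{\varepsilon^\kappa\omega(\rho_t)}t=\frac{\varepsilon^\kappa}{\Phi(\rho_t)}\lesssim\varepsilon^\kappa p_t(x,x).$$
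For small enough $\varepsilon$, we conclude that $p_t(x,y)\ge\frac12p_t(x,x)\gtrsim1/V(x,\rho_t)$.
\end{proof}

\section{Proof of \texorpdfstring{``$\NLE\Rightarrow\MS$'' and ``$\HR\Rightarrow\MS$''}{"NLE implies MS" and "HR implies MS"}}\label{sec_MS}

The two proofs begin with the same reduction. Fix $u\in\F$ and $x,y\in X$ with $\delta=u(x)-u(y)>0$, and put $r=d(x,y)$. We must show that
\begin{equation}\label{eq_goal}
\delta^2\lesssim\omega(r)\E(u).
\end{equation}
Let $T(s)=(s\vee u(y))\wedge u(x)$. Replacing $u$ by $T(u)-T(0)$ does not change $\delta$, and by \ref{F1} it does not increase the energy. We may therefore assume that
\begin{equation}\label{eq_trunc}
u(y)\le u\le u(x)\quad\text{and}\quad|u|\le\delta\quad\text{on }X.
\end{equation}

\begin{proof}[Proof of ``$\NLE\Rightarrow\MS$'']
Let $B=B(x,r)$, and choose $t$ with $\varepsilon\rho_t=2r$. By \NLE\ and \VR, we have $p^x_t\gtrsim1/m(B)$ and $p^y_t\gtrsim1/m(B)$ on $B$. The functions $u(x)-u$ and $u-u(y)$ are non-negative on $X$ by (\ref{eq_trunc}), and $P_t1=1$. Hence
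\begin{align*}
\delta&=\fint_B(u(x)-u)\dd m+\fint_B(u-u(y))\dd m\\
&\lesssim\bigl(u(x)-P_tu(x)\bigr)+\bigl(P_tu(y)-u(y)\bigr)\le2\|u-P_tu\|_\infty.
\end{align*}
Since $\rho_t\asymp r$, (\ref{eq_goal}) follows from (\ref{eq_approx}).
\end{proof}

For the last implication, the harmonic replacement of $u$ takes the place of $P_tu$.

\begin{proof}[Proof of ``$\HR\Rightarrow\MS$'']
Fix $A\ge2$ with $C_HA^{-\kappa}\le\frac12$, and let $B=B(x,Ar)$. Let $\F_{2B}$ be the $\E_1$-closure of $\F\cap C_c(2B)$. By (\ref{eq_Sob}) and $m(2B)<\infty$, the forms $\E$ and $\E_1$ are equivalent on $\F_{2B}$, so $(\F_{2B},\E)$ is a Hilbert space. The Riesz representation theorem provides $w\in\F_{2B}$ such that
$$\E(w,\psi)=\E(u,\psi)\quad\text{for all }\psi\in\F_{2B}.$$
Then $\E(w)\le\E(u)$, and $h=u-w\in\F$ is harmonic in $2B$. By \HR, (\ref{eq_scale}) and (\ref{eq_trunc}),
$$\delta-2\|w\|_\infty\le|h(x)-h(y)|\le C_HA^{-\kappa}\|h\|_\infty\le\tfrac12\bigl(\delta+\|w\|_\infty\bigr).$$
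Thus $\delta\le5\|w\|_\infty$. By (\ref{eq_Sob}), $\|w\|_\infty^2\lesssim\omega(2Ar)\E(w)\lesssim\omega(r)\E(u)$, which proves (\ref{eq_goal}).
\end{proof}

This closes both cycles and completes the proof of Theorem \ref{thm_main}.

\end{document}
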